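# A short proof that Cone Logic is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cone Logic, due to Montanari, Puppis, and Sala, is a modal logic of the plane whose modalities range over quadrants and vertical half-lines. We give a short, self-contained proof that its satisfiability problem over the rational plane is PSPACE-complete. A vertical stripe of a model is summarised by two tuples of half-lines of $\mathbb Q$, and quadratically many rounds of a single closure rule produce every summary that occurs in a model. The proof allows a constant for the half-plane $x<y$. It therefore also covers the interval temporal logic of 'Begins', 'During', 'Later', and their transposes.

## 1. Introduction

Modal logics of the plane easily become undecidable. The standard example is Venema's Compass Logic [16, 9], whose modalities move along horizontal and vertical lines. Montanari, Puppis, and Sala [10] introduced *Cone Logic*, in which horizontal moves are replaced by moves into quadrants. Their main theorem states that satisfiability is PSPACE-complete, both for Cone Logic over $\mathbb Q\times\mathbb Q$ and for the fragment $B\bar BD\bar DL\bar L$ of Halpern and Shoham's interval logic [2] over $\mathbb Q$.

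In this paper we give a simpler proof of that theorem. On a vertical line, a quadrant formula holds on a half-line, and this half-line varies monotonically as the line moves to the right. We describe a stripe by the half-lines on its two borders, up to automorphisms of $(\mathbb Q,<)$. Such a description is accepted if it belongs to a polynomial-size family whose requests can all be met using the family itself and descriptions accepted earlier. Soundness of this rule is almost immediate. For completeness, we use induction on how the ranges of the endpoints of the half-lines overlap, which bounds the number of rounds by a quadratic function.

We use four classical results: Cantor's theorem that countable dense linear orders without endpoints are isomorphic, the downward Löwenheim–Skolem theorem, Savitch's theorem $\mathrm{NPSPACE}=\mathrm{PSPACE}$ [14], and the PSPACE-completeness of quantified Boolean formulas [15].

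**Related work.** The closest work is [10]. From it we take the decomposition into vertical stripes, the idea that their borders have polynomial-size descriptions, the dense labelling of vertical segments, and the view of intervals as points. Its decomposition trees, its alignment of segments across a tree, and its passage through CTL and Büchi automata are not needed here.

Our proof also avoids two steps of [10] that we could not justify. Section 6 of that paper passes from "each branch of the tree has an accepted labelling" to "one labelling is accepted on all branches". Section 7 inverts an increasing map $\mathbb Q\to\mathbb Q$ that need not be onto.

Building a model by repeatedly splitting small pieces is the mosaic method of Németi [11], adapted to linear time in [8]. Reynolds [13] and Rabinovich [12] obtain polynomial space for logics of linear time by bounding the nesting depth of decompositions. Hirsch and Reynolds [5] and Hirsch and McLean [3, 4] treat a pair of opposite cones in the real plane, using rectangles combined by joins, limits, and shuffles. Our completeness proof follows their general plan, which goes back to Läuchli and Leonard [7]: identify two positions when everything between them is already accounted for, and then study the classes. Here one rule replaces both limits and shuffles, and no topology of the plane is involved. Computing with orbits is standard in the theory of sets with atoms [1], and the lower bound adapts Ladner's reduction [6].

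**Structure of the paper.** Section 2 recalls the logic. Section 3 describes vertical lines, and Section 4 describes stripes and the closure rule. Section 5 proves completeness and soundness, and Section 6 derives the algorithm. Section 7 deals with interval logic and the lower bound, and Section 8 concludes.

## 2. The logic

A *labelled plane* assigns a set of proposition letters to each point of $\mathbb Q\times\mathbb Q$. There are six spatial relations from a point $(x,y)$ to a point $(x',y')$:

$$
\begin{array}{lll}
\mathsf N:\ x'=x,\ y'>y \qquad & \mathsf{NE}:\ x'>x,\ y'\ge y \qquad & \mathsf{NW}:\ x'<x,\ y'\ge y\\
\mathsf S:\ x'=x,\ y'<y & \mathsf{SE}:\ x'>x,\ y'\le y & \mathsf{SW}:\ x'<x,\ y'\le y .
\end{array}
$$

Formulas are built from letters using $\neg$, $\vee$, and a modality $\Diamond_\rho$ for each relation $\rho$. The formula $\Diamond_\rho\psi$ holds at $p$ if $\psi$ holds at some $q$ with $p\mathrel{\rho}q$. A formula is *satisfiable* if it holds at some point of some labelled plane.

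We also allow a constant $\mathsf{pos}$, true at $(x,y)$ exactly when $x<y$. We prove the upper bound with this constant and the lower bound without it.

**Remark 2.1.** Let $L$ be a dense linear order without endpoints, such as $\mathbb R$. A labelling of $L\times L$ is a first-order structure on $(L,<)$ with one binary relation per letter, and our formulas are first-order properties of pairs. By the Löwenheim–Skolem theorem, any given pair lies in a countable elementary substructure, whose order is isomorphic to $\mathbb Q$ by Cantor's theorem. Hence satisfiability over the class of all rational or real planes coincides with satisfiability over rational planes.

## 3. Basic machinery: states, columns, and orbits

Fix a formula $\varphi$, and let $\mathit{Sub}$ be the set of subformulas of $\Diamond_{\mathsf{NE}}\varphi$. List those that begin with one of the four quadrant modalities as
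$$\Diamond_{\rho_1}\psi_1,\ \dots,\ \Diamond_{\rho_n}\psi_n,\qquad\text{with }\rho_1=\mathsf{NE}\text{ and }\psi_1=\varphi .$$
An index $i$ is *eastward* if $\rho_i\in\{\mathsf{NE},\mathsf{SE}\}$, and *westward* otherwise. We add a westward index $0$, the *clock*, which will record the horizontal position.

An *$i$-set* is a subset of $\mathbb Q$ that is downward closed if $i=0$ or $\rho_i\in\{\mathsf{NE},\mathsf{NW}\}$, and upward closed otherwise. Its *endpoint* is its supremum (resp., infimum) in $[-\infty,+\infty]$. The $i$-sets are linearly ordered by inclusion, and at most two of them share an endpoint. A *state* is a tuple $s=(s_0,\dots,s_n)$ in which each $s_i$ is an $i$-set.

**Definition 3.1.** A *column* $c$ consists of a *position* $x\in\mathbb Q$ and $i$-sets $R_i,O_i$, for $1\le i\le n$, that admit a labelling $\lambda:\mathbb Q\to 2^{\mathit{Sub}}$ with the following properties, for all $y\in\mathbb Q$ and all formulas in $\mathit{Sub}$:

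- **(C1)** $\lambda(y)$ respects $\neg$ and $\vee$, and $\mathsf{pos}\in\lambda(y)$ iff $x<y$;
- **(C2)** $\Diamond_{\mathsf N}\psi\in\lambda(y)$ iff $\psi\in\lambda(y')$ for some $y'>y$, and symmetrically for $\Diamond_{\mathsf S}$;
- **(C3)** $\Diamond_{\rho_i}\psi_i\in\lambda(y)$ iff $y\in R_i$;
- **(C4)** $O_i$ is the least $i$-set containing $\{y':\psi_i\in\lambda(y')\}$.

We put $R_0=(-\infty,x)$ and $O_0=\{x\}$. The states $c^-$ and $c^+$ on the left and right of $c$ are defined by
$$
(c^-_i,c^+_i)=\begin{cases}(R_i\cup O_i,\ R_i)&\text{if $i$ is eastward,}\\ (R_i,\ R_i\cup O_i)&\text{if $i$ is westward.}\end{cases}
$$

Intuitively, $R_i$ is the set of rows in which the column requests $\psi_i$, and $O_i$ is the set of rows in which it serves that request for other columns.

An *automorphism* is an increasing bijection of $\mathbb Q$. Automorphisms act on states and columns, and more generally on tuples of half-lines and rationals. The *code* of such a tuple records:

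- the relative order of its endpoints and rationals;
- which endpoints are rational, irrational, $-\infty$, or $+\infty$;
- which half-lines contain their endpoints.

Two tuples of the same format lie in the same orbit iff they have the same code: apply Cantor's theorem between consecutive endpoints. Thus tuples of length $O(n)$ have finitely many orbits, each with a code of polynomial size. Moreover, if a code for $(u,v)$ restricts to the code of a given $u'$, then it is the code of $(u',v')$ for some $v'$.

**Lemma 3.2.** *Whether a code is the code of a column can be decided in nondeterministic polynomial time.*

*Proof.* Let $\lambda$ satisfy C1–C4. By C2, each vertical formula $\Diamond_{\mathsf N}\psi$ or $\Diamond_{\mathsf S}\psi$ is present on a half-line. The endpoints of these half-lines and of the sets $R_i,O_i$, together with $x$, divide $\mathbb Q$ into polynomially many *cells*, which are singletons or open intervals.

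In each open cell, keep one label, and also one label containing each formula that occurs in the cell. Relabel the cell so that each kept label occurs densely. This changes neither where modal formulas and $\mathsf{pos}$ are present, nor which formulas occur in each cell.

Conditions C2 and C4 survive. Indeed, if their argument $\psi$ occurs in an open cell, then the corresponding half-line meets that cell and hence contains it, so the location of $\psi$ inside the cell is irrelevant. It therefore suffices to guess the cells and a short list of labels for each, and to check C1–C4 cell by cell. ∎

## 4. From the plane to mosaics

### 4.1. Mosaics and layers

**Definition 4.1.** A *mosaic* is a pair of states $(s,t)$ such that $s_i\supseteq t_i$ for eastward $i$ and $s_i\subseteq t_i$ for westward $i$. Its *demands* are the pairs $(i,y)$ with $y$ in the symmetric difference $s_i\mathbin{\triangle}t_i$. A column *meets* $(i,y)$ if $y\in O_i$. The mosaic *witnesses* $\varphi$ if $s_i=\emptyset$ for all westward $i$, $t_i=\emptyset$ for all eastward $i$, $t_0=\mathbb Q$, and $s_1\ne\emptyset$.

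Note that $(c^-,c^+)$ is a mosaic, and that $c$ meets all its demands.

A *path over* a set $X$ of mosaics is a finite, possibly empty, sequence of steps from state to state. Each step is either a member of $X$ or a column $c$, leading from $c^-$ to $c^+$. We write $X^*$ for the set of mosaics $(s,t)$ such that some path over $X$ leads from $s$ to $t$.

**Definition 4.2.** A set $\Delta$ of mosaics is *supported by* $X$ if, for every $(s,t)\in\Delta$ and each of its demands, some path over $X\cup\Delta$ from $s$ to $t$ contains a column meeting that demand. It is *small* if it is a union of at most $(n+3)^2$ orbits. The *layers* are
$$M_0=\emptyset^*,\qquad M_{d+1}=(M_d\cup U_d)^*,$$
where $U_d$ is the union of all small sets supported by $M_d$.

The layers increase with $d$. Each is a reflexive and transitive relation on states, and is invariant under automorphisms.

### 4.2. The mosaics of a labelled plane

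Fix a labelled plane. The formulas true along the vertical line at $x$ determine a column $c(x)$ with position $x$, whose sets we denote by $R_i(x)$ and $O_i(x)$. By the semantics,
$$
R_i(x)=\bigcup_{x'>x}O_i(x')\quad(i\text{ eastward}),\qquad R_i(x)=\bigcup_{x'<x}O_i(x')\quad(i\text{ westward}).\tag{1}
$$

A *cut* is a downward closed subset of the horizontal axis $\mathbb Q$. Cuts are ordered from left to right by inclusion, and we write $x^-=(-\infty,x)$ and $x^+=(-\infty,x]$. The state $\sigma(\gamma)$ at a cut $\gamma$ is given by
$$
\sigma_i(\gamma)=\bigcup_{x\notin\gamma}O_i(x)\quad(i\text{ eastward}),\qquad \sigma_i(\gamma)=\bigcup_{x\in\gamma}O_i(x)\quad(i\text{ westward}).
$$
In particular, $\sigma_0(\gamma)=\gamma$. By (1), the column $c(x)$ leads from $\sigma(x^-)$ to $\sigma(x^+)$. The definition also gives:

- **(W)** If $\gamma\le\gamma'$, then $(\sigma(\gamma),\sigma(\gamma'))$ is a mosaic, and each of its demands is met by some $c(x)$ with $\gamma\le x^-<x^+\le\gamma'$.

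A convex set $E$ of cuts is *$d$-good* if $(\sigma(\gamma),\sigma(\gamma'))\in M_d$ for all $\gamma\le\gamma'$ in $E$.

We will use the pigeonhole principle in the following form. Let $f$ be a function on $E$ with finitely many values. Call $b\in E$ *right-recurrent* for $f$ if every $\gamma\in E$ has some $b'\in E$ with $b'\ge\gamma$ and $f(b')=f(b)$. Then there is a right-recurrent cut at or to the right of any given cut of $E$. *Left-recurrent* cuts are defined symmetrically.

**Lemma 4.3.** *If a convex set of cuts is partitioned into finitely many convex $d$-good sets, then it is $(d+1)$-good.*

*Proof.* By transitivity, it suffices to treat two consecutive parts $E<E'$. If $E$ has a maximum and $E'$ has a minimum, these are $x^-$ and $x^+$ for some $x$, and $c(x)$ joins them.

Otherwise, by symmetry, assume that $E$ has no maximum. Then $\beta=\bigcup E$ is the minimum of $E'$. Given $\gamma\in E$, choose $b\ge\gamma$ in $E$ that is right-recurrent for the orbit of $(\sigma(\cdot),\sigma(\beta))$. Let $\Delta$ be the orbit of $(\sigma(b),\sigma(\beta))$.

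By (W), each demand of this mosaic is met by some $c(x)$ with $x\in\beta\setminus b$. Then $x\in b'$ for some $b'\in E$, and we can choose $b'$ so that $(\sigma(b'),\sigma(\beta))\in\Delta$. The path
$$\sigma(b)\xrightarrow{M_d}\sigma(x^-)\xrightarrow{c(x)}\sigma(x^+)\xrightarrow{M_d}\sigma(b')\xrightarrow{\Delta}\sigma(\beta)$$
and its images under automorphisms show that $\Delta$ is supported by $M_d$. Hence $M_{d+1}$ connects $\sigma(\gamma)$, through $\sigma(b)$ and $\sigma(\beta)$, to the state at every cut of $E'$. ∎

## 5. A bounded-depth property

Let $D=2(n+1)(n+2)$. In this section we show that $\varphi$ is satisfiable iff $M_D$ contains a mosaic that witnesses it.

**Theorem 5.1 (completeness).** *In every labelled plane, the set of all cuts is $D$-good. In particular, if $\varphi$ holds somewhere in the plane, then $(\sigma(\emptyset),\sigma(\mathbb Q))$ belongs to $M_D$ and witnesses $\varphi$.*

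*Proof.* Let $e_i(\gamma)$ be the endpoint of $\sigma_i(\gamma)$, which is a monotone function of $\gamma$. The *pattern* $P(\gamma,\gamma')$ of two cuts $\gamma\le\gamma'$ consists of

- the indices $i$ such that $\sigma_i(\gamma)\ne\sigma_i(\gamma')$, and
- the pairs $(i,j)$ such that $\min\{e_i(\gamma),e_i(\gamma')\}<\max\{e_j(\gamma),e_j(\gamma')\}$.

A pattern has at most $D/2$ elements, and it can only lose elements when the interval $[\gamma,\gamma']$ shrinks. We prove by induction on $k$ that $[\gamma_0,\gamma_1]$ is $2k$-good whenever $|P(\gamma_0,\gamma_1)|\le k$. For $k=0$, the clock forces $\gamma_0=\gamma_1$.

**The inductive step.** Let $k>0$, $d=2k-2$, and $P=P(\gamma_0,\gamma_1)$. Call two cuts of $[\gamma_0,\gamma_1]$ *equivalent* if the closed interval between them is $d$-good. This is an equivalence relation whose classes are convex and $d$-good, and it never separates $x^-$ from $x^+$. By the inductive hypothesis,
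$$P(\gamma,\gamma')=P\quad\text{for all inequivalent }\gamma<\gamma'.\tag{2}$$

Call a cut *inner* if there is at least one class on each side of its own class, and *deep* if there are at least two on each side. The deep cuts form a convex set, and the other cuts form at most four classes. By Lemma 4.3, it is enough to show that the set of deep cuts is $(d+1)$-good. So we fix inequivalent deep cuts $\alpha<\beta$, and we prove that $(\sigma(\alpha),\sigma(\beta))\in M_{d+1}$.

**The endpoints travel in disjoint bands.** Call an index $i$ *moving* if $i\in P$. In that case, by (2), $\sigma_i$ takes three different values at $\gamma_0,\alpha,\gamma_1$. Hence $e_i(\gamma_0)\neq e_i(\gamma_1)$, that is, $(i,i)\in P$. Let $J_i$ be the open interval between these two values. By (2) again, $e_i(\gamma)\in J_i$ for every inner $\gamma$.

For moving $i$ and arbitrary $j$, write $i\sim j$ if both $(i,j)$ and $(j,i)$ belong to $P$. This says that $J_i$ meets the closed interval between $e_j(\gamma_0)$ and $e_j(\gamma_1)$.

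Suppose that $i\sim j$ and that $e_i$ increases; the decreasing case is symmetric. Then $j$ is moving and $e_j$ increases too. For if $e_j$ were non-increasing on $[\gamma_0,\gamma_1]$, then (2), applied to $\gamma_0<\alpha$ and to $\alpha<\gamma_1$, would give both $e_j(\alpha)<e_i(\alpha)$ and $e_i(\alpha)<e_j(\alpha)$. If moreover $j\sim l$, the same two instances of (2) give
$$e_i(\gamma_0)<e_j(\alpha)<e_l(\gamma_1)\qquad\text{and}\qquad e_l(\gamma_0)<e_j(\alpha)<e_i(\gamma_1),$$
so $i\sim l$. Thus $\sim$ is an equivalence relation on the moving indices.

Define the *band* of a moving index $i$ as $\bigcup_{j\sim i}J_j$. Bands are open intervals, distinct bands are disjoint, and no band contains the endpoint of a non-moving coordinate. All endpoints in a band travel in the same direction. The words *before* and *after* will refer to this direction, in the strict sense. Since eastward coordinates shrink and westward ones grow, we have:

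- **(B0)** Let $i$ be moving. An $i$-set that contains a row of the band of $i$ contains all rows after it if $i$ is eastward, and all rows before it if $i$ is westward.

Call a state $s$ *inner* if $s_i=\sigma_i(\gamma_0)$ for each non-moving $i$, and the endpoint of $s_i$ lies in the band of $i$ for each moving $i$. For inner states, write $s\ll t$ if, in every band, all endpoints of $s$ come before all endpoints of $t$. This relation is transitive, and it has the following properties.

- **(B1)** *The state at an inner cut is inner, and $\sigma(\gamma)\ll\sigma(\gamma')$ for inequivalent inner cuts $\gamma<\gamma'$.* This follows from (2), since $(i,j),(j,i)\in P$ whenever $i\sim j$.
- **(B2)** *If $s\ll t$, then $(s,t)$ is a mosaic, and its orbit is determined by the orbits of $s$ and $t$.* Indeed, every comparison between an endpoint of $s$ and an endpoint of $t$ is fixed by $\ll$ and by the locations of the bands and of the non-moving endpoints.
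- **(B3)** *Choose a non-empty open subinterval of each band. Any finitely many inner states can be sent by one automorphism to inner states whose moving endpoints lie in the chosen subintervals. We may also prescribe the image of one rational of a band, within the chosen subinterval.* To see this, compress a suitable closed part of each band into the subinterval, extend to the rest of the band by Cantor's theorem, and fix everything outside the bands.

**A small set of mosaics.** For each moving $i$, the mosaic $(\sigma(\alpha),\sigma(\beta))$ has a demand $(i,y_i)$, by (2). The row $y_i$ lies in the band of $i$. Use (W) to choose a column $c(z_i)$ between $\alpha$ and $\beta$ that meets this demand.

*Mark* the cuts $\alpha$, $\beta$, $z_i^-$, $z_i^+$, and mark their classes. At most $n+3$ classes are marked. As $\alpha$ and $\beta$ are deep, there are inner cuts $\alpha^*$ to the left and $\beta^*$ to the right of all marked classes.

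In each marked class $E$, choose $a_E\le b_E$ so that $[a_E,b_E]$ contains the marked cuts of $E$, and so that $a_E$ is left-recurrent and $b_E$ is right-recurrent for the orbit of $\sigma(\cdot)$. Let $\Delta$ be the union of the orbits of all pairs $s\ll t$ such that

- $s$ is in the orbit of $\sigma(b_E)$ for some marked class $E$, and
- $t$ is in the orbit of $\sigma(a_F)$ for some marked class $F$.

By (B2), $\Delta$ is small. If $E$ and $F$ are the classes of $\alpha$ and $\beta$, then (B1) gives the path
$$\sigma(\alpha)\xrightarrow{M_d}\sigma(b_E)\xrightarrow{\Delta}\sigma(a_F)\xrightarrow{M_d}\sigma(\beta).$$
It remains to prove that $\Delta$ is supported by $M_d$.

**The set $\Delta$ is supported.** By invariance, it suffices to consider a pair $s\ll t$ as above and one of its demands $(i,y)$. Then $i$ is moving, and $y$ lies in its band. In each band, call the open interval between the last endpoint of $s$ and the first endpoint of $t$ the *window*. There are three cases.

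*Case 1: $y$ lies in the window.* Let $H$ be the class of $z_i^-$ and $z_i^+$. By (B3), some automorphism $h$ sends $y_i$ to $y$ and sends the moving endpoints of $\sigma(a_H)$ and $\sigma(b_H)$ into the windows. Then $s\ll h\sigma(a_H)$ and $h\sigma(b_H)\ll t$, so we have the path
$$s\xrightarrow{\Delta}h\sigma(a_H)\xrightarrow{M_d}h\sigma(z_i^-)\xrightarrow{h\,c(z_i)}h\sigma(z_i^+)\xrightarrow{M_d}h\sigma(b_H)\xrightarrow{\Delta}t .$$
The column $h\,c(z_i)$ meets $(i,y)$.

*Case 2: $y$ comes before the window.* If $i$ is westward and $i\ne0$, apply Case 1 to the demand $(i,y')$, for any row $y'$ in the window. By (B0), a column that meets $(i,y')$ also meets $(i,y)$.

Now let $i$ be eastward or $0$. The hypothesis of this case only compares $y$ with the endpoints of $s$, so it is preserved when an automorphism carries $(s,t)$ to another pair related by $\ll$. By (B2) and (B3), we may therefore assume that $s=\sigma(b_E)$ for a marked class $E$, and that $\sigma(\beta^*)\ll t$. By (B1),
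$$y\text{ comes before }e_i(\gamma)\text{ for every inner cut }\gamma\text{ to the right of }E.\tag{3}$$
In particular, $y$ comes before the endpoints of both $\sigma_i(\beta^*)$ and $t_i$, so $(i,y)$ is also a demand of $(\sigma(b_E),\sigma(\beta^*))$. By (W), it is met by some $c(x)$ with $b_E\le x^-<x^+\le\beta^*$.

The row $y$ does not come before $e_i(x^-)$. For $i=0$, this is because $y=x=e_0(x^-)$. For eastward $i$, it follows from (B0) and $y\in O_i(x)\subseteq\sigma_i(x^-)$. By (3), we conclude that $x^-\in E$, and hence $x^+\in E$.

Since $b_E$ is right-recurrent, there is $b'\ge x^+$ in $E$ with $\sigma(b')$ in the orbit of $\sigma(b_E)$. As $\sigma(b')\ll\sigma(\beta^*)\ll t$, we obtain the required path
$$s\xrightarrow{M_d}\sigma(x^-)\xrightarrow{c(x)}\sigma(x^+)\xrightarrow{M_d}\sigma(b')\xrightarrow{\Delta}t .$$

*Case 3: $y$ comes after the window.* This is the mirror image of Case 2. For eastward $i$, (B0) reduces it to Case 1. For westward $i$, including $0$, we may assume that $t=\sigma(a_F)$ and $s\ll\sigma(\alpha^*)$. The demand is then met by some $c(x)$ between $\alpha^*$ and $a_F$. Since $y\in O_i(x)\subseteq\sigma_i(x^+)$, the row $y$ does not come after $e_i(x^+)$, and so $x^+,x^-\in F$ by (B1). Left-recurrence of $a_F$ gives $a'\le x^-$ in $F$ with $(s,\sigma(a'))\in\Delta$, and the path runs through $\sigma(a')$, $\sigma(x^-)$, and $\sigma(x^+)$. ∎

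**Theorem 5.2 (soundness).** *If some layer contains a mosaic $(s,t)$ that witnesses $\varphi$, then $\varphi$ is satisfiable.*

*Proof.* Let $U=\bigcup_dU_d$. By induction, $M_d\subseteq U^*$ for all $d$. Hence every demand of a member of $U$ is met by a column on some path over $U$ between its two states.

Start with a path over $U$ from $s$ to $t$, and enumerate the pairs $(i,y)$ so that each occurs infinitely often. In a round for $(i,y)$, replace every $U$-step having this demand by a path over $U$ that contains a column meeting it. Columns are never removed, and the following holds:

- **(M)** If states $r,r'$ occur on one of the paths and $y\in r_i\mathbin\triangle r'_i$, then a column meeting $(i,y)$ eventually lies between them.

Indeed, at the next round for $(i,y)$, some step between $r$ and $r'$ has this demand. That step is either a column, which meets the demand, or it is replaced.

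The clock grows along a path, so the positions of the columns strictly increase from left to right. By (M), applied to $s_0=\emptyset$ and $t_0=\mathbb Q$, every rational $x$ is the position of a column $c(x)$, necessarily unique.

These columns satisfy (1). The inclusions $\supseteq$ hold because each coordinate is monotone along a path. The inclusions $\subseteq$ follow from (M), since $t_i=\emptyset$ for eastward $i$ and $s_i=\emptyset$ for westward $i$.

Choose a labelling $\lambda_x$ for each $c(x)$, and give the point $(x,y)$ the letters in $\lambda_x(y)$. By structural induction, a formula of $\mathit{Sub}$ holds at $(x,y)$ iff it belongs to $\lambda_x(y)$. The Boolean and vertical cases use C1 and C2, and the quadrant case uses C3, C4, and (1). Finally, $s_1\ne\emptyset=t_1$, so by (M) some $O_1(x)$ is non-empty. Thus $\varphi$ holds somewhere. ∎

## 6. Deciding satisfiability in polynomial space

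**Theorem 6.1.** *Satisfiability of Cone Logic, with or without $\mathsf{pos}$, is in PSPACE, both over rational planes and over the class of all rational or real planes.*

*Proof.* By Remark 2.1 and Theorems 5.1 and 5.2, it suffices to guess the code of a mosaic that witnesses $\varphi$ and to verify that it belongs to $M_D$. All the sets involved are invariant, so we can work with codes throughout. We use two mutually recursive nondeterministic tests.

*Testing $(s,t)\in X^*$, given a test for $X$.* Store the code of a pair $(r,t)$, initially with $r=s$, and accept when $r=t$. To make a step, guess a code for $(r,r',t)$ extending the stored one. Check that $(r,r')$ belongs to $X$, or that it equals $(c^-,c^+)$ for a guessed column $c$, using Lemma 3.2. Then keep only the code of $(r',t)$. By the extension property of codes in Section 3, an accepting run yields an actual path. This handles $M_0$, and it reduces $M_{d+1}$ to $M_d$ and $U_d$.

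*Testing $m\in U_d$.* Guess at most $(n+3)^2$ codes of mosaics, including that of $m$. They describe a small set $\Delta$. Go through every listed $(s,t)$, every index $i$, and each of the polynomially many codes of triples $(s,t,y)$ such that $(i,y)$ is a demand. For each, guess an extension to a code of $(s,t,y,c)$ and check that $c$ is a column meeting $(i,y)$. Then test that $(s,c^-)$ and $(c^+,t)$ belong to $(M_d\cup\Delta)^*$.

The recursion has depth $O(D)=O(n^2)$, each call stores polynomially many bits, and no test is used negatively. The procedure therefore runs in nondeterministic polynomial space, and Savitch's theorem applies. ∎

## 7. Interval logic and the lower bound

Formulas of $B\bar BD\bar DL\bar L$ are evaluated at intervals $[x,y]$, with $x<y$ in $\mathbb Q$, which are labelled by proposition letters. Each modality quantifies existentially over the intervals $[x',y']$ described in the table below. We identify $[x,y]$ with the point $(x,y)$, and we define a translation $\psi\mapsto\hat\psi$ that fixes letters and commutes with the Boolean connectives.

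| Formula | Condition on $[x',y']$ | Translation |
|---|---|---|
| $\langle B\rangle\psi$ | $x'=x,\ y'<y$ | $\Diamond_{\mathsf S}(\mathsf{pos}\wedge\hat\psi)$ |
| $\langle\bar B\rangle\psi$ | $x'=x,\ y'>y$ | $\Diamond_{\mathsf N}(\mathsf{pos}\wedge\hat\psi)$ |
| $\langle D\rangle\psi$ | $x'>x,\ y'<y$ | $\Diamond_{\mathsf S}\Diamond_{\mathsf{SE}}(\mathsf{pos}\wedge\hat\psi)$ |
| $\langle\bar D\rangle\psi$ | $x'<x,\ y'>y$ | $\Diamond_{\mathsf N}\Diamond_{\mathsf{NW}}(\mathsf{pos}\wedge\hat\psi)$ |
| $\langle L\rangle\psi$ | $x'>y$ | $\Diamond_{\mathsf{NE}}\bigl(\neg\mathsf{pos}\wedge\Diamond_{\mathsf{NE}}(\mathsf{pos}\wedge\hat\psi)\bigr)$ |
| $\langle\bar L\rangle\psi$ | $y'<x$ | $\Diamond_{\mathsf S}\bigl(\neg\mathsf{pos}\wedge\Diamond_{\mathsf S}\Diamond_{\mathsf{SW}}(\mathsf{pos}\wedge\hat\psi)\bigr)$ |

The first four clauses, which are those of [10], are clearly correct. For $\langle L\rangle$, the intermediate point $(u,v)$ satisfies $y\le v\le u<x'$; conversely, if $x'>y$, then $(y,y)$ serves as the intermediate point. For $\langle\bar L\rangle$, the point $(x,v)$ that falsifies $\mathsf{pos}$ satisfies $y'<v\le x$; conversely, if $y'<x$, then $(x,x)$ serves. Hence $\psi$ is satisfiable iff $\mathsf{pos}\wedge\hat\psi$ is, and the translation has linear size.

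**Lemma 7.1.** *Satisfiability is PSPACE-hard for the logic of $\langle D\rangle$ over $\mathbb Q$, and for Cone Logic without the constant $\mathsf{pos}$.*

*Proof.* Let $Q_1p_1\dots Q_kp_k\,\chi$ be a closed quantified Boolean formula. For $w\in\{0,1\}^j$, let $\chi_w$ result from dropping the first $j$ quantifiers and giving $p_1,\dots,p_j$ the values $w$. Write $\Diamond$ for $\langle D\rangle$ and $\Box$ for its dual. Take fresh letters $\ell_1,\dots,\ell_k$, and put $T_j=p_j\wedge\Box p_j$ and $F_j=\neg p_j\wedge\Box\neg p_j$. Define $\theta_k=\chi$ and
$$
\theta_{j-1}=\begin{cases}\Diamond\bigl(\ell_j\wedge(T_j\vee F_j)\wedge\theta_j\bigr)&\text{if }Q_j=\exists,\\[2pt] \Diamond(\ell_j\wedge T_j)\wedge\Diamond(\ell_j\wedge F_j)\wedge\Box(\ell_j\to\theta_j)&\text{if }Q_j=\forall.\end{cases}
$$

Consider any transitive Kripke model. Suppose that $\theta_j$ holds at a world, and that $p_1,\dots,p_j$ have the values $w$ at that world and at all its successors. Then $\chi_w$ is true, by downward induction on $j$. So if $\theta_0$ holds anywhere in such a model, the quantified formula is true.

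Conversely, choose intervals $I_w$, for $|w|\le k$, such that $I_{w0}$ and $I_{w1}$ are disjoint strict subintervals of $I_w$. Make $\ell_j$ true exactly at the $I_w$ with $|w|=j$. Make $p_j$ true exactly at the intervals contained in some $I_{w1}$ with $|w|=j-1$. By downward induction, $\theta_{|w|}$ holds at $I_w$ iff $\chi_w$ is true. This proves the first claim.

For the second, read $\mathsf{pos}$ in $\hat\theta_0$ as an ordinary letter. Under any labelling, the relation underlying $\Diamond_{\mathsf S}\Diamond_{\mathsf{SE}}(\mathsf{pos}\wedge\cdot)$ is transitive, so satisfiability of $\hat\theta_0$ implies that the quantified formula is true. For the converse, use the model above and label exactly the points with $x<y$ by $\mathsf{pos}$. ∎

Together with Theorem 6.1, the translation and Lemma 7.1 give the main theorem of [10].

**Theorem 7.2.** *The satisfiability problems for Cone Logic over the rational plane and for $B\bar BD\bar DL\bar L$ over $\mathbb Q$ are PSPACE-complete.*

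By Remark 2.1, the same holds over the class of all rational or real planes and, for the interval logic, over the class of all dense linear orders without endpoints.

## 8. Conclusions

The polynomial space bound rests on one observation. As long as the overlap pattern of the half-lines does not simplify, their endpoints travel in disjoint bands, and a mosaic that spans two classes is determined by the orbits of its two borders. Quadratically many such mosaics then support one another. The argument builds countable models and does not control which cuts are filled by columns, so it does not address satisfiability over $\mathbb R\times\mathbb R$ alone, a question raised in [10].
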